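\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\APS}{\mathrm{AP}^{\mathrm{Schur}}_{p\,\mathrm{cb}}}
\newcommand{\Cred}{C^*_{\mathrm{red}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{A short proof of the Lafforgue--de la Salle theorem\\
on noncommutative $L^p$ spaces}
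\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lafforgue and de la Salle proved that the noncommutative $L^p$ space of a
lattice in $SL_r(F)$, $r\geq 3$, fails the operator space approximation
property when $p$ is far enough from $2$, and that the lattice fails the
approximation property of Haagerup and Kraus. We give a short proof, which
is the same for $F=\R$ and for non-archimedean local fields. It rests on
Plancherel's formula and a commutation relation between elementary
matrices, and uses neither the Cartan decomposition nor spherical
functions.

The proof covers all $p<2-2/r$ and $p>2+2/(r-2)$. For $r\geq4$ this
enlarges the range of the original theorem.
\end{abstract}

\section*{Introduction}

An approximation property asks that the identity of a space be a limit of
bounded finite rank maps $T_\alpha$. An operator space $E$ has the
\emph{completely bounded approximation property} (CBAP) if this can be
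achieved pointwise with $\sup_\alpha\|T_\alpha\|_{cb}<\infty$. It has the
\emph{operator space approximation property} (OAP) if one can arrange that
$(\id\otimes T_\alpha)v\to v$ in norm for every $v\in\KK\otimes_{\min}E$,
where $\KK$ is the algebra of compact operators on $\ell^2$. Since finite
matrices over $E$ are dense in $\KK\otimes_{\min}E$, the CBAP implies the
OAP. Haagerup and Kraus \cite{HK} introduced a property of groups, called
AP, which for a discrete group $\Gamma$ is equivalent to the OAP of
$\Cred(\Gamma)$. Junge and Ruan \cite{JR} studied the corresponding
questions for the noncommutative $L^p$ spaces $L^p(VN(\Gamma))$ of the
group von Neumann algebra.

The first explicit noncommutative $L^p$ spaces without the CBAP, for
$1<p<\infty$, were found by Lafforgue and de la Salle \cite{LdlS}. Their
main theorem says that $L^p(VN(\Gamma))$ fails the OAP if $\Gamma$ is a
lattice in $SL_r(F)$, the local field $F$ is non-archimedean, and there is
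an integer $n\geq1$ such that
\begin{equation}\label{eq:old}
r\geq 2n+1\qquad\text{and}\qquad
p\in\Big[1,\,2-\frac2{n+2}\Big)\cup\Big(2+\frac2n,\,\infty\Big).
\end{equation}
By a separate computation they obtained the same result for $F=\R$ and
$n=1$. They also showed that all these lattices fail the AP. The real case
with $n\geq2$ was settled by de Laat and de la Salle \cite{dLdlS1}.

This paper gives one short proof of all these statements. Throughout, $F$
is $\R$ or a non-archimedean local field of any characteristic, $r\geq3$,
and lattices need not be cocompact. Our condition on the exponent is
\begin{equation}\label{eq:range}
1\leq p<2-\frac2r\qquad\text{or}\qquad 2+\frac2{r-2}<p\leq\infty .
\end{equation}

\begin{thmA}\label{thm:Lp}
Let $\Gamma$ be a lattice in $SL_r(F)$ and let $p<\infty$ satisfy
\eqref{eq:range}. Then $L^p(VN(\Gamma))$ has neither the OAP nor the CBAP.
\end{thmA}

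Condition \eqref{eq:range} amounts to replacing $r\geq2n+1$ by the weaker
inequality $r\geq n+2$ in \eqref{eq:old}. So Theorem \ref{thm:Lp} contains
Theorems A and B of \cite{LdlS}. For $r\geq4$ the larger range is new, as
far as we know. For instance, $L^p(VN(SL_4(\Z)))$ fails the OAP for
$3<p<\infty$. The theorem also gives a negative answer to the second part
of \cite[Question 1.1]{dlS2} for $SL_{2d-1}(\Z)$ with $d\geq3$.

The same proof with $p=\infty$ gives Theorem C of \cite{LdlS}.

\begin{thmA}\label{thm:AP}
If $\Gamma$ is a lattice in $SL_r(F)$, then $\Gamma$ fails the AP and
$\Cred(\Gamma)$ fails the OAP.
\end{thmA}

Theorems D and E of \cite{LdlS} concern the ambient group and a property of
approximation by Schur multipliers, recalled in section
\ref{sec:approx}. They are contained in the next result.

\begin{thmA}\label{thm:G}
If $p$ satisfies \eqref{eq:range}, then $SL_r(F)$ fails the property $\APS$.
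\end{thmA}

For $r=3$ the range in Theorem \ref{thm:G} is optimal, by recent work of
Lai and Liu \cite{LL}.

The earlier proofs of the $L^p$ results follow Lafforgue's approach to
strong property (T) \cite{Laf}, and this includes the simplified proof
presented in \cite{dlS1}. One first makes the multipliers biinvariant under
a maximal compact subgroup $K$. One then proves a local estimate, which
over $\R$ requires bounds on Legendre or Gegenbauer polynomials. Finally
one computes the $K$-double cosets of suitable products of matrices and
chains the local estimates along a path in the Weyl chamber.

Here we fix a diagonal matrix $d$ which contracts the lower triangular
unipotent matrices. We consider the set of $g\in SL_r(F)$ such that
$\varphi(d^kg)-\varphi(d^k)$ is exponentially small in $k$, uniformly over
Lipschitz multipliers $\varphi$. This set is stable under products. An
elementary matrix next to the diagonal is central in a Heisenberg group of
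dimension $2(r-2)+1$, in which half of the non-central directions are
contracted by $d$. Plancherel's formula then shows that such a matrix lies
in our set. So the set is the whole group, and in particular it contains
$d$. Hence $\varphi(d^k)$ converges at a uniform exponential rate, and this
prevents approximation. No double cosets have to be computed and no path
has to be chosen.

Several ingredients come from earlier work. The operator of Lemma
\ref{lem:radon} is a continuous version of the point--hyperplane incidence
matrices of \cite[Section 4]{LdlS}, which originate in Lafforgue's work;
this is the closest precursor of our proof. Averages in Heisenberg
subgroups were used in place of compact subgroups, for actions on Banach
spaces, by Oppenheim \cite{Opp} and by de Laat and de la Salle
\cite{dLdlS2}. De Laat \cite{dL} has recently used Oppenheim's products of
six root averages to prove that $\Cred(SL_3(\Z))$ even fails the Banach
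space approximation property. Our use of contraction and generation is a
quantitative form of the classical argument of Mautner and Howe--Moore
\cite{Mau,HM}. The induction from a lattice is Haagerup's \cite{Haa}.
Deducing non-approximation directly from a Cauchy sequence of functionals
is an idea of Enflo \cite{Enf}, and in the present setting it is a known
simplification, see \cite{HdL,Ver,dlS1,dL}. The contribution of this paper
lies in sections \ref{sec:heis} and \ref{sec:SL}. We prove the reductions
as well, so that no result of \cite{LdlS} is assumed. Beyond textbook
facts, we use only Pisier's description \eqref{eq:pisier} of the operator
space structure of $L^p$.

Section \ref{sec:schur} defines the multiplier norm. Section
\ref{sec:approx} introduces the sequences of measures that obstruct
approximation and transfers them to lattices. Section \ref{sec:discrete}
shows that they rule out the OAP and the AP. Section \ref{sec:heis}
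contains the estimate on the Heisenberg group. In section \ref{sec:SL} we
construct the measures on $SL_r(F)$ and prove the three theorems.

\section{Schur multipliers on finite matrices}\label{sec:schur}

Let $1\leq p\leq\infty$ and $1/p+1/p'=1$. For a matrix or an operator,
$\|\cdot\|_p$ is the norm of the Schatten class $S^p$.

\begin{dfn}
For a group $G$ and a function $\varphi:G\to\C$, let $\|\varphi\|_{M^p}$ be
the least $C\in[0,\infty]$ such that
\begin{equation}\label{eq:Mp}
\Big|\sum_{i,j=1}^N\varphi(g_ih_j)A_{ij}B_{ij}\Big|\leq C\,\|A\|_p\|B\|_{p'}
\end{equation}
for all $N$, all $A,B\in M_N(\C)$ and all $g_i,h_j\in G$, with repetitions
allowed.
\end{dfn}

Padding with zeros shows that \eqref{eq:Mp} also holds for rectangular
matrices. Directly from the definition,
\[
\sup_G|\varphi|\leq\|\varphi\|_{M^p}=\|\varphi\|_{M^{p'}},
\]
and $\|\cdot\|_{M^p}$ is invariant under left and right translations. An
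average of translates of $\varphi$ therefore has norm at most
$\|\varphi\|_{M^p}$.

For continuous $\varphi$ we may replace $A$ by an integral kernel. We
identify a square integrable kernel with the Hilbert--Schmidt operator it
defines.

\begin{lemma}\label{lem:kernel}
Let $p\geq2$, let $G$ be a topological group, and let $U,V$ be compact
metric spaces with finite Borel measures. Let $g:U\to G$, $h:V\to G$ and
$\varphi:G\to\C$ be continuous. Then for every $R\in L^2(U\times V)$,
\[
\Big|\iint\varphi(g(u)h(v))R(u,v)\,du\,dv\Big|
\leq(\vol U\,\vol V)^{1/2}\,\|\varphi\|_{M^p}\|R\|_p .
\]
\end{lemma}
\begin{proof}
Up to null sets, partition $U$ and $V$ into finitely many Borel sets $U_i$
and $V_j$ of positive measure and small diameter. Choose $u_i\in U_i$ and
$v_j\in V_j$, and put
\[
B_{ij}=(\vol U_i\,\vol V_j)^{1/2},\qquad
A_{ij}=B_{ij}^{-1}\iint_{U_i\times V_j}R .
\]
The matrix $A$ is the compression of $R$ to the normalized indicator
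functions of these sets, so $\|A\|_p\leq\|R\|_p$. The matrix $B$ has rank
one and $\|B\|_{p'}=(\vol U\,\vol V)^{1/2}$. Apply \eqref{eq:Mp} to the
elements $g(u_i)$ and $h(v_j)$. By uniform continuity, the sum tends to the
integral as the diameters tend to $0$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:G}. If $G$ is locally
compact, let $\|\check\varphi\|_{cbMS^p}$ be the completely bounded norm on
$S^p(L^2(G))$ of the multiplication of kernels by
$\check\varphi(g,h)=\varphi(g^{-1}h)$. This is the supremum over $N$ of the
norm of the same operation on $M_N(\C)$-valued kernels, in
$S^p(\C^N\otimes L^2(G))$.

\begin{lemma}\label{lem:compare}
If $\varphi$ is bounded and continuous, then
$\|\varphi\|_{M^p}\leq\|\check\varphi\|_{cbMS^p}$.
\end{lemma}
\begin{proof}
Take $A,B,g_i,h_j$ as in \eqref{eq:Mp} and a compact neighbourhood $W$ of
$1$. Let $\xi_i$ and $\eta_j$ be the $L^2$-normalized indicator functions
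of $g_i^{-1}W$ and $h_jW$. The families $(e_i\otimes\xi_i)$ and
$(e_j\otimes\eta_j)$ are orthonormal in $\C^N\otimes L^2(G)$. So the
matrix-valued kernel $(A_{ij}\xi_i(g)\eta_j(h))_{i,j}$ has the same
Schatten norms as $A$, and likewise for $B$. Multiply the first kernel by
$\check\varphi$ and pair it with the second. H\"older's inequality gives
\eqref{eq:Mp} with $C=\|\check\varphi\|_{cbMS^p}$ and with
$\varphi(g_ih_j)$ replaced by the mean of $\varphi(w^{-1}g_ih_jw')$ over
$w,w'\in W$. Now let $W$ shrink to $1$.
\end{proof}

\section{An obstruction to approximation by Schur multipliers}
\label{sec:approx}

In this section $G$ is a second countable locally compact group. Following
\cite{LdlS}, $G$ has the property $\APS$ if some net $\varphi_\alpha$ in
the Fourier algebra $A(G)$ tends to $1$ uniformly on compact sets and
satisfies $\sup_\alpha\|\check\varphi_\alpha\|_{cbMS^p}<\infty$. All we
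need to know about $A(G)$ is that it is contained in $C_0(G)$. We write
$\langle\mu,\varphi\rangle=\int\varphi\,d\mu$.

\begin{dfn}\label{def:obs}
A \emph{$p$-obstruction} on $G$ is a sequence $(\mu_k)_{k\geq0}$ of Borel
probability measures such that
\begin{itemize}
\item[(a)] $\mu_k(K)\to0$ for every compact set $K\subset G$;
\item[(b)] there are $C>0$ and $0<\theta<1$ such that, for all $k$ and all
bounded Borel functions $\varphi$,
\[
|\langle\mu_{k+1}-\mu_k,\varphi\rangle|\leq C\theta^k\|\varphi\|_{M^p}.
\]
\end{itemize}
\end{dfn}

By (a), $\langle\mu_k,\varphi\rangle\to0$ for every bounded Borel function
$\varphi$ that vanishes at infinity.

\begin{prop}\label{prop:noAPS}
If $G$ carries a $p$-obstruction, then $G$ fails $\APS$.
\end{prop}
\begin{proof}
For $\varphi\in C_0(G)$, summing (b) from $k$ to infinity and using Lemma
\ref{lem:compare} gives
\[
|\langle\mu_k,\varphi\rangle|\leq
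\frac{C\theta^k}{1-\theta}\,\|\check\varphi\|_{cbMS^p}.
\]
A net as in the definition of $\APS$ is uniformly bounded, so it satisfies
$\langle\mu_k,\varphi_\alpha\rangle\to1$ for each $k$. For large $k$ this
contradicts the inequality.
\end{proof}

\subsection{Passing to a lattice}

We use the induction of multipliers introduced in \cite{Haa}.

\begin{prop}\label{prop:lattice}
If $G$ carries a $p$-obstruction, then so does every lattice $\Gamma$ in $G$.
\end{prop}
\begin{proof}
Since it contains a lattice, $G$ is unimodular. Choose a Borel set $\Omega$
with $G=\bigsqcup_{\gamma\in\Gamma}\Omega\gamma$ and normalize the Haar
measure by $\vol\Omega=1$. Its restriction to $\Omega$ is identified with
the invariant probability measure on $G/\Gamma$. Define $c:G\to\Gamma$ by
$x\in\Omega\,c(x)$, so that $c(x\gamma)=c(x)\gamma$. For a bounded function
$\psi$ on $\Gamma$ put
\[
\widetilde\psi(g)=\int_{G/\Gamma}\psi\big(c(gx)c(x)^{-1}\big)\,d(x\Gamma)
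=\sum_{\gamma\in\Gamma}\psi(\gamma)\vol(\Omega\cap g^{-1}\Omega\gamma).
\]
This is a bounded Borel function on $G$. Replacing $x$ by $h^{-1}x$ gives
\[
\widetilde\psi(gh)=\int_{G/\Gamma}
\psi\big(c(gx)\,c(h^{-1}x)^{-1}\big)\,d(x\Gamma).
\]
For each $x$, apply \eqref{eq:Mp} to $\psi$ and the elements $c(g_ix)$ and
$c(h_j^{-1}x)^{-1}$. Integrating in $x$, we get
$\|\widetilde\psi\|_{M^p}\leq\|\psi\|_{M^p}$.

Given a $p$-obstruction $(\mu_k)$ on $G$, define probability measures on
$\Gamma$ by
\[
\mu_k'(\gamma)=\int_G\vol(\Omega\cap g^{-1}\Omega\gamma)\,d\mu_k(g).
\]
Then $\langle\mu'_k,\psi\rangle=\langle\mu_k,\widetilde\psi\rangle$, which
gives (b). For fixed $\gamma$ the integrand vanishes at infinity, because
$\Omega$ and $\Omega\gamma$ have finite measure and can be approximated in
measure by compact sets. Hence $\mu'_k(\gamma)\to0$, which is (a).
\end{proof}

\section{Consequences for discrete groups}\label{sec:discrete}

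Let $\Gamma$ be a countable discrete group with left regular representation
$\lambda$ and canonical trace $\tau$. Put $E=L^p(VN(\Gamma))$ if
$p<\infty$, and $E=\Cred(\Gamma)$ if $p=\infty$. For $x\in M_N(\C)\otimes E$
let $\|x\|_p$ be its norm in $L^p(M_N(\C)\otimes VN(\Gamma),\Tr\otimes\tau)$.
The matrix norms of the natural operator space structure on $E$ are related
to this norm by
\begin{equation}\label{eq:pisier}
\|x\|_p=\inf\big\{\|a\|_{2p}\|v\|_{M_N(E)}\|b\|_{2p}\;:\;
x=avb,\ a,b\in M_N(\C)\big\}.
\end{equation}
See \cite[Theorem 1.5]{Pis} and \cite{JR}; for $p=\infty$ the formula is
trivial.

For a finitely supported $\psi$, let $m_\psi$ be the map
$\lambda(\gamma)\mapsto\psi(\gamma)\lambda(\gamma)$. The group $\Gamma$ has
the AP if there is a net of finitely supported functions $\psi_\alpha$ such
that $(\id\otimes m_{\psi_\alpha})x\to x$ in the weak-$*$ topology of
$B(\ell^2)\overline\otimes VN(\Gamma)$, for every
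$x\in\KK\otimes_{\min}\Cred(\Gamma)$.

\begin{prop}\label{prop:noOAP}
If $\Gamma$ carries a $p$-obstruction, then $E$ fails the OAP. If moreover
$p=\infty$, then $\Gamma$ fails the AP.
\end{prop}

We first dualize the definition of $\|\cdot\|_{M^p}$. For a finitely
supported function $f$ on $\Gamma$, let $\|f\|_*$ be the infimum of
$\|A\|_p\|B\|_{p'}$ over all representations
\begin{equation}\label{eq:rep}
f=\sum_{i,j=1}^NA_{ij}B_{ij}\,\delta_{g_ih_j},\qquad g_i,h_j\in\Gamma .
\end{equation}

\begin{lemma}\label{lem:dual}
There is a function $\psi$ with $\|\psi\|_{M^p}\leq1$ and
$\langle f,\psi\rangle=\|f\|_*$.
\end{lemma}
\begin{proof}
Diagonal matrices show that $\|f\|_*$ is finite. A representation with
$\|A\|_p\|B\|_{p'}=c>0$ can be rescaled so that $\|A\|_p=c^{1/p}$ and
$\|B\|_{p'}=c^{1/p'}$. Block diagonal sums of such representations show that
$\|\cdot\|_*$ is subadditive, hence a seminorm. By the Hahn--Banach
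theorem, some linear form dominated by this seminorm takes the value
$\|f\|_*$ at $f$. This form is given by a function $\psi$ on $\Gamma$, and
the domination is \eqref{eq:Mp} with $C=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noOAP}]
Let $(\mu_k)$ be a $p$-obstruction. Changing $\mu_k$ by at most $\theta^k$
in $\ell^1(\Gamma)$ preserves (a) and (b), so we may assume that each
$\mu_k$ has finite support. Put $f_0=\mu_0$ and $f_k=\mu_k-\mu_{k-1}$ for
$k\geq1$. Then
\begin{equation}\label{eq:telescope}
\sum_{k\geq0}\langle f_k,1\rangle=1,\qquad
\sum_{k\geq0}\langle f_k,\psi\rangle=0\quad\text{for all }\psi\in c_0(\Gamma).
\end{equation}
By (b) and Lemma \ref{lem:dual}, $\|f_k\|_*=O(\theta^k)$. So $f_k$ has a
representation \eqref{eq:rep} in which $\|A\|_p$ and $\|B\|_{p'}$ are both
$O(\theta^{k/2})$. From it we form the matrices
\[
x_k=\big(A_{ij}\lambda(g_ih_j)\big)_{i,j},\qquad
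y_k=\big(\overline{B_{ij}}\,\lambda(g_ih_j)\big)_{i,j}.
\]
They are obtained from $A\otimes1$ and $\overline B\otimes1$ by multiplying
by the unitaries $\diag(\lambda(g_i))$ on the left and
$\diag(\lambda(h_j))$ on the right. Hence $\|x_k\|_p$ and $\|y_k\|_{p'}$ are
$O(\theta^{k/2})$.

For a bounded map $T:E\to E$ put
$\psi_T(\gamma)=\tau\big(\lambda(\gamma)^*\,T\lambda(\gamma)\big)$. Then
\begin{equation}\label{eq:pairing}
\langle f_k,\psi_T\rangle=(\Tr\otimes\tau)\big(y_k^*\,(\id\otimes T)x_k\big).
\end{equation}
Clearly $\psi_{\id}=1$. If $T$ has finite rank, then $\psi_T\in c_0(\Gamma)$.
Indeed, for $T=\xi(\cdot)w$ with $\xi\in E^*$ and $w\in E$ we have
$\psi_T(\gamma)=\xi(\lambda(\gamma))\,\tau(\lambda(\gamma)^*w)$. The first
factor is bounded. The second tends to $0$, because the span of
$\lambda(\Gamma)$ is dense in $E$.

By \eqref{eq:pisier} we can write $x_k=a_kv_kb_k$, where $a_k$ and $b_k$ are
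in the unit ball of $S^{2p}$ and the operator space norm of $v_k$ tends to
$0$. The block diagonal matrix $v=\bigoplus_kv_k$ then belongs to
$\KK\otimes_{\min}E$. Let $T$ have finite rank and put $S=\id-T$. Using
\eqref{eq:telescope}, then \eqref{eq:pairing} with H\"older's inequality,
and then \eqref{eq:pisier}, we obtain
\[
1=\sum_k\langle f_k,\psi_S\rangle
\leq\sum_k\|y_k\|_{p'}\|(\id\otimes S)x_k\|_p
\leq\Big(\sum_k\|y_k\|_{p'}\Big)\,\|v-(\id\otimes T)v\| .
\]
The last sum is finite and independent of $T$, so $E$ fails the OAP.

Suppose now that $p=\infty$. Then $x=\bigoplus_kx_k$ belongs to
$\KK\otimes_{\min}\Cred(\Gamma)$, and $y=\bigoplus_ky_k$ belongs to
$L^1(\Tr\otimes\tau)$. By \eqref{eq:telescope} and \eqref{eq:pairing}, the
normal functional $(\Tr\otimes\tau)(y^*\,\cdot\,)$ equals $1$ at $x$, and it
vanishes at $(\id\otimes m_\psi)x$ for every finitely supported $\psi$. So
$\Gamma$ fails the AP.
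\end{proof}

\section{Case of the Heisenberg group}\label{sec:heis}

We normalize the absolute value of $F$ so that multiplication by $t$
multiplies the Haar measure by $|t|$, and we write
$I_R=\{s\in F:|s|\leq R\}$. If $F=\R$, let $\chi(s)=e^{2\pi is}$ and use
Lebesgue measure. Otherwise let $\chi$ be an additive character that is
trivial on the ring of integers $I_1$ but on no larger ball centred at $0$,
and give $I_1$ measure $1$. In both cases the Fourier transform
\[
\widehat f(\omega)=\int f(s)\chi(-\omega\cdot s)\,ds
\]
is unitary on $L^2(F^m)$ for every $m$, where
$\omega\cdot s=\sum_l\omega_ls_l$. Moreover
\begin{equation}\label{eq:field}
\vol I_R\leq2R,\qquad|\chi(s)-1|\leq2\pi\min(1,|s|).
\end{equation}
From here on the two kinds of fields are treated together.

Fix $n\geq1$ and $2+2/n<p\leq\infty$. Put
\[
\eps=\frac n2-\frac{n+1}p>0,
\]
and fix $\kappa$ with $0<\kappa<\min(1,\eps)$. In this section $C$ denotes
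constants that depend only on $F$, $n$, $p$ and $\kappa$. We show that an
averaged multiplier is H\"older continuous along the centre of the
Heisenberg group.

\begin{prop}\label{prop:heis}
Let $G$ be a topological group, $X,Y:F^n\to G$ continuous maps, and
$Z:F\to G$ a continuous homomorphism. Assume that
\begin{equation}\label{eq:heis}
X(a)Z(s)Y(x)=Y(x)Z(s+a\cdot x)X(a)\qquad(a,x\in F^n,\ s\in F).
\end{equation}
Let $\varphi:G\to\C$ be continuous, and let $\Phi(s)$ be the mean of
$\varphi(Y(x)Z(s)X(a))$ over $a,x\in I_1^n$. Then
\[
|\Phi(t)-\Phi(0)|\leq C\,|t|^\kappa\,\|\varphi\|_{M^p}\qquad(|t|\leq1).
\]
\end{prop}

To prove it we test $\varphi$ against the following operators. Let
$U=I_1^n\times I_1$ and $V=I_1^n\times I_{n+3}$. For $f\in L^2(F)$ let
$R_f:L^2(V)\to L^2(U)$ be the operator with kernel
\[
R_f\big((a,b),(x,y)\big)=f(b-y+a\cdot x).
\]

\begin{lemma}\label{lem:radon}
If $f\in L^2(F)$ and $|\widehat f(\omega)|\leq|\omega|^\kappa$ almost
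everywhere, then $\|R_f\|_p\leq C$.
\end{lemma}
\begin{proof}
We first show that for every $f\in L^2(F)$,
\begin{equation}\label{eq:two}
\|R_f\|_2\leq C\,\|\widehat f\|_{L^2},\qquad
\|R_f\|_\infty\leq\big\|\,|\omega|^{-n/2}\widehat f(\omega)\big\|_{L^\infty}.
\end{equation}
For the first bound, integrate the squared modulus of the kernel, starting
with the variable $y$. For the second, let $\xi\in L^2(V)$, extended by zero
to $F^{n+1}$. Then $\xi$ is integrable, and $R_f\xi$ is the restriction to
$U$ of
\[
\eta(a,b)=\iint f(b-y+a\cdot x)\,\xi(x,y)\,dx\,dy,\qquad(a,b)\in F^n\times F.
\]
The Fourier transform of $\eta(a,\cdot)$ is
$\omega\mapsto\widehat f(\omega)\,\widehat\xi(-\omega a,\omega)$.
Plancherel's formula and the substitution $z=-\omega a$ give
\[
\|\eta\|_{L^2}^2=\iint|\omega|^{-n}\,|\widehat f(\omega)|^2\,
|\widehat\xi(z,\omega)|^2\,dz\,d\omega .
\]
Since $\|\widehat\xi\|_{L^2}=\|\xi\|_{L^2}$, this proves \eqref{eq:two}.

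Now let $f$ be as in the statement. Write $f=\sum_{j\geq0}f_j$, where
$\widehat{f_0}$ is the restriction of $\widehat f$ to $|\omega|\leq1$, and
$\widehat{f_j}$ is its restriction to $2^{j-1}<|\omega|\leq2^j$ for
$j\geq1$. By \eqref{eq:two}, $R_f=\sum_jR_{f_j}$ in $S^2$, hence in $S^p$.
We have $\|R_{f_0}\|_p\leq\|R_{f_0}\|_2\leq C$. For $j\geq1$,
\eqref{eq:field} and \eqref{eq:two} give
$\|R_{f_j}\|_2\leq C\,2^{j(\kappa+1/2)}$ and
$\|R_{f_j}\|_\infty\leq C\,2^{j(\kappa-n/2)}$. Therefore
\[
\|R_{f_j}\|_p\leq\|R_{f_j}\|_2^{2/p}\,\|R_{f_j}\|_\infty^{1-2/p}
\leq C\,2^{j(\kappa-\eps)} .
\]
These bounds are summable because $\kappa<\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:heis}]
For $0<\delta\leq1$ let $f=(1_{t+I_\delta}-1_{I_\delta})/\vol I_\delta$. This
function is supported in $I_2$, and
\[
|\widehat f(\omega)|\leq|\chi(-\omega t)-1|\leq2\pi\,|t|^\kappa|\omega|^\kappa .
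\]
Thus $\|R_f\|_p\leq C|t|^\kappa$ by Lemma \ref{lem:radon}.

Apply Lemma \ref{lem:kernel} to $R_f$ and to the maps $g(a,b)=X(a)Z(b)$ and
$h(x,y)=Z(-y)Y(x)$. By \eqref{eq:heis}, the integrand in that lemma is
\[
\varphi\big(Y(x)Z(s)X(a)\big)f(s),\qquad\text{where }s=b-y+a\cdot x .
\]
For fixed $a,b,x$, as $y$ runs over $I_{n+3}$, the variable $s$ runs over a
set containing $I_2$. So the integral equals
$(\vol I_1)^{2n+1}\int_F\Phi f$, and we obtain
\[
\Big|\int_F\Phi(s)f(s)\,ds\Big|\leq C\,|t|^\kappa\,\|\varphi\|_{M^p}.
\]
Since $\Phi$ is continuous, the left side tends to $|\Phi(t)-\Phi(0)|$ as
$\delta\to0$.
\end{proof}

\section{Case of $SL_r(F)$}\label{sec:SL}

Let $G=SL_r(F)$ with $r\geq3$. The three theorems will follow from the next
statement.

\begin{prop}\label{prop:main}
If $p$ satisfies \eqref{eq:range}, then $G$ carries a $p$-obstruction.
\end{prop}

Put $n=r-2$. Conjugation of exponents exchanges the two intervals in
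\eqref{eq:range} and does not change $\|\cdot\|_{M^p}$. So we may assume that
$p>2+2/n$, and we take $\kappa$ as in section \ref{sec:heis}. Choose
$\rho\in F$ with $0<|\rho|<1$ and set
\[
\theta=|\rho|^\kappa,\qquad
d=\diag\big(\rho^{2(2l-r-1)}\big)_{1\leq l\leq r}\in G .
\]
If $e_{lm}$ denote the matrix units, then
\begin{equation}\label{eq:contract}
d^ke_{lm}d^{-k}=\rho^{4k(l-m)}e_{lm}.
\end{equation}
For a matrix $g$ over $F$, let $\|g\|$ be the largest absolute value of its
entries. For $\varphi:G\to\C$, let $\NN(\varphi)$ be the least
$L\geq\|\varphi\|_{M^p}$ such that
\[
|\varphi(ug)-\varphi(g)|\leq L\|u-1\|\quad\text{and}\quad
|\varphi(gu)-\varphi(g)|\leq L\|u-1\|\qquad(g,u\in G).
\]
If $\NN(\varphi)$ is finite, then $\varphi$ is continuous.

\begin{lemma}\label{lem:main}
For every $g\in G$ there is a constant $C_g$ such that, for all $k\geq0$ and
all $\varphi$ with $\NN(\varphi)<\infty$,
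\[
|\varphi(d^kg)-\varphi(d^k)|\leq C_g\,\theta^k\,\NN(\varphi).
\]
\end{lemma}

The proposition is the case $g=d$ of the lemma, combined with a
regularization.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\nu(g)=c\max(0,1-\|g-1\|)$, with $c$ chosen so that $\int_G\nu=1$. This
function is Lipschitz for $\|\cdot\|$ and has compact support. For a bounded
Borel function $\varphi$ put
\[
\varphi^\sharp(g)=\iint\varphi(vgw)\,\nu(v)\nu(w)\,dv\,dw ,
\]
and define probability measures by
$\langle\mu_k,\varphi\rangle=\varphi^\sharp(d^k)$. Their supports eventually
leave every compact set, so condition (a) of Definition \ref{def:obs} holds.

As an average of translates of $\varphi$, the function $\varphi^\sharp$
satisfies $\|\varphi^\sharp\|_{M^p}\leq\|\varphi\|_{M^p}$. Since $G$ is
unimodular, $\nu$ and $\nu(\cdot\,u)$ have the same integral, and so
\[
\int_G|\nu(v)-\nu(vu)|\,dv
=2\int_{\operatorname{supp}\nu}\big(\nu(v)-\nu(vu)\big)_+\,dv\leq C\|u-1\| .
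\]
The same bound holds with $\nu(uv)$ in place of $\nu(vu)$. After a change of
variable in $v$ or $w$, these bounds show that
$|\varphi^\sharp(ug)-\varphi^\sharp(g)|$ and
$|\varphi^\sharp(gu)-\varphi^\sharp(g)|$ are at most
$C\|u-1\|\sup|\varphi|$. Hence $\NN(\varphi^\sharp)\leq C\|\varphi\|_{M^p}$,
with $C$ independent of $\varphi$. Lemma \ref{lem:main}, applied to
$\varphi^\sharp$ and $g=d$, gives condition (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We first check that if the lemma holds for $g$ and for $h$, then it holds
for $gh$. Put $\varphi_h=\varphi(\cdot\,h)$. Since
$\|h^{-1}uh-1\|\leq r^2\|h\|\,\|h^{-1}\|\,\|u-1\|$, we have
$\NN(\varphi_h)\leq C'_h\,\NN(\varphi)$ for a constant $C'_h$. The claim now
follows from
\[
\varphi(d^kgh)-\varphi(d^k)
=\big(\varphi_h(d^kg)-\varphi_h(d^k)\big)+\big(\varphi(d^kh)-\varphi(d^k)\big).
\]

The matrices $1+te_{ij}$ with $t\in F$ and $|i-j|=1$ form a symmetric set.
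They generate $G$, because their iterated commutators give all the other
elementary matrices. So it is enough to fix $i,j$ with $|i-j|=1$ and to
treat $g=Z(t)$, where $Z(t)=1+te_{ij}$.

Index the coordinates of $F^n$ by the $r-2$ indices $l\notin\{i,j\}$. Each of
them is either larger than both $i$ and $j$, or smaller than both. Put
$X(a)=1+P$ and $Y(x)=1+Q$, where
\[
P=\sum_{l>i,j}a_le_{il}+\sum_{l<i,j}a_le_{lj},\qquad
Q=\sum_{l>i,j}x_le_{lj}-\sum_{l<i,j}x_le_{il}.
\]
Here $P$ is strictly upper triangular and $Q$ is strictly lower triangular.
Among the matrices $e_{il}$, $e_{lj}$ and $e_{ij}$, the only nonzero products
are $e_{il}e_{lj}=e_{ij}$. Consequently
\begin{gather*}
X(a)Z(s)Y(x)=1+P+Q+se_{ij}+PQ,\\
Y(x)Z(s)X(a)=1+P+Q+se_{ij}+QP,
\end{gather*}
and $PQ-QP=(a\cdot x)e_{ij}$. This proves \eqref{eq:heis} for $X,Y,Z$. The
rescaled maps
\[
X_k(a)=X(\rho^ka),\qquad Y_k(x)=Y(\rho^{-2k}x),\qquad Z_k(s)=Z(\rho^{-k}s)
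\]
then satisfy \eqref{eq:heis} as well.

Let $\Phi_k(s)$ be the mean of $\varphi(d^kY_k(x)Z_k(s)X_k(a))$ over
$a,x\in I_1^n$. We have
\[
d^kY_k(x)Z_k(s)X_k(a)=\big(d^kY_k(x)d^{-k}\big)\cdot d^kZ_k(s)\cdot X_k(a),
\]
and both outer factors are close to $1$. Indeed $\|X_k(a)-1\|\leq|\rho|^k$.
Since $Q$ is strictly lower triangular, \eqref{eq:contract} gives
$\|d^kY_k(x)d^{-k}-1\|\leq|\rho|^{4k-2k}\leq|\rho|^k$. Therefore
\begin{equation}\label{eq:absorb}
|\Phi_k(s)-\varphi(d^kZ_k(s))|\leq2|\rho|^k\,\NN(\varphi)\qquad(s\in F).
\end{equation}

Suppose that $|\rho^kt|\leq1$. Apply Proposition \ref{prop:heis} to the maps
$X_k,Y_k,Z_k$ and the function $\varphi(d^k\,\cdot\,)$. It gives
\[
|\Phi_k(\rho^kt)-\Phi_k(0)|\leq C\,|t|^\kappa\,\theta^k\,\|\varphi\|_{M^p},
\]
with $C$ independent of $k$. We combine this with \eqref{eq:absorb} at
$s=\rho^kt$ and at $s=0$. Since $|\rho|\leq\theta$, we get
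\[
|\varphi(d^kZ(t))-\varphi(d^k)|\leq(4+C|t|^\kappa)\,\theta^k\,\NN(\varphi).
\]
There remain the finitely many $k$ with $|\rho^kt|>1$. For these the bound
$\sup|\varphi|\leq\NN(\varphi)$ suffices, after increasing the constant.
\end{proof}

\begin{rem}
The indices on both sides of $\{i,j\}$ contribute to the same Heisenberg
group, with the roles of $e_{il}$ and $e_{lj}$ exchanged from one side to the
other. This is why we can take $n=r-2$. Each estimate in
\cite[Section 4]{LdlS} uses the indices on one side only, which leads to the
condition $r\geq2n+1$.
\end{rem}

It remains to assemble the results.

\begin{proof}[Proof of Theorem \ref{thm:G}]
Combine Propositions \ref{prop:main} and \ref{prop:noAPS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
By Propositions \ref{prop:main} and \ref{prop:lattice}, $\Gamma$ carries a
$p$-obstruction. By Proposition \ref{prop:noOAP}, $L^p(VN(\Gamma))$ fails the
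OAP, and hence also the CBAP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AP}]
The exponent $p=\infty$ satisfies \eqref{eq:range} for every $r\geq3$. So
$\Gamma$ carries an $\infty$-obstruction by Propositions \ref{prop:main} and
\ref{prop:lattice}, and Proposition \ref{prop:noOAP} gives both assertions.
\end{proof}

\end{document}
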